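\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand\R{{\mathbf{R}}}
\renewcommand\P{{\mathbf{P}}}
\newcommand\E{{\mathbf{E}}}
\newcommand\Var{{\operatorname{Var}}}
\newcommand\Bx{{\mathbf x}}
\newcommand\By{{\mathbf y}}
\newcommand\ep{\epsilon}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{example}[subsection]{Example}
\newtheorem{condition}{Condition}

\begin{document}

\title[Littlewood-Offord problem for polynomials in normed spaces]{The Littlewood-Offord problem and its inverse for polynomials in normed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kleitman's solution of the Littlewood-Offord problem holds in every normed space. We extend it to polynomials of any fixed degree. If $r$ monomials of top degree on disjoint sets of variables have coefficients of norm at least $1$, then the polynomial falls in a set of diameter $2-\ep$ with probability $O(r^{-1/2})$. The order and the threshold $2$ are optimal, and the constant does not depend on the space. We also prove an inverse theorem with optimal exponents and a Remez inequality for arbitrary subsets of the cube. All three come from a bound of Gotsman-Linial type for arbitrarily many polynomials at once, which has a one-page proof.
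\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Littlewood-Offord problem for linear forms}
Let $X$ be a real normed space and let $\Bx=(x_1,\dots,x_n)$ have independent real coordinates. For $F:\R^n\to X$ and $\beta>0$, the \emph{small ball probability} is
$$\rho_\beta(F):=\sup_{a\in X}\P\big(\|F(\Bx)-a\|\le\beta\big).$$
We call the $x_i$ \emph{Bernoulli} if they are uniform on $\{-1,1\}$.

Littlewood and Offord \cite{LO} and Erd\H{o}s \cite{E} bounded this probability for linear forms with scalar coefficients. The case of vector coefficients was settled twenty-five years later.

\begin{theorem}[Kleitman, \cite{K}]\label{theorem:Kleitman}
Let $a_1,\dots,a_n\in X$ have norm at least $\beta$, and let the $x_i$ be Bernoulli. If any two points of $E\subset X$ are at distance less than $2\beta$, then
$$\P\Big(\sum_i a_ix_i\in E\Big)\le 2^{-n}\binom{n}{\lfloor n/2\rfloor}=O(n^{-1/2}).$$
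\end{theorem}

Neither the dimension nor the norm appears in this bound. The inverse problem, introduced by Tao and Vu \cite{TV} and solved optimally in fixed dimension by Nguyen and Vu \cite{NgV}, asks what a large value of $\rho_\beta$ implies about the coefficients. Our inverse theorem uses the following assumption, which is one half of the condition in \cite{Ng}.

\begin{condition}\label{condition:spread}
There are $c_1,c_2>0$ such that $\P(|x_i-x_i'|\ge c_1)\ge c_2$ for all $i$, where $x_i'$ is an independent copy of $x_i$.
\end{condition}

{\bf Notation.} We write $x_I=\prod_{i\in I}x_i$, and $X^*_1$ for the unit ball of the dual of $X$. Throughout, $d\ge1$, and $F$ is a polynomial of degree at most $d$ with coefficients in $X$. For $|I|=d$, its coefficient at $x_I$ is $a_I$. The \emph{density} of a subset of a cube is its uniform measure.

\subsection{The Littlewood-Offord problem for polynomials}
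Assume that $\|a_I\|$ is large compared with $\beta$ for $r$ disjoint sets $I$. The decoupling arguments of Rosi\'nski and Samorodnitsky \cite{RS} and of Costello, Tao and Vu \cite{CTV} lead to bounds of the form $r^{-c_d}$. Quadratic forms with vector coefficients are the subject of Nguyen's paper \cite{Ng}, which is our starting point. It proves an inverse theorem with constants depending on $\dim X$ and with a loss of $n^{O(1)}$ in the radius.

For real polynomials the right exponent is now known. After work of Costello \cite{C} on quadratic forms, Meka, Nguyen and Vu \cite{MNV} obtained $r^{-1/2+o(1)}$ in every degree. The optimal order $r^{-1/2}$ for point probabilities is due to Kwan and Sauermann \cite{KS} for $d=2$, and to Grebennikov \cite{G} for all $d$.

The recent preprint \cite{OAI} proves that a polynomial threshold function of degree $d$ has average sensitivity at most $8d\sqrt n$, which is the asymptotic form of the Gotsman-Linial conjecture \cite{GL}. This gives the order $r^{-1/2}$ for small balls when $X$ is a Hilbert space, because $\|F-a\|^2$ is then a polynomial. For a general norm one can pass to $\ell_\infty^r$ and approximate it by $\ell_q^r$ with $q$ of order $\log r$. This loses a factor $\log r$.

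The following examples, with Bernoulli variables, show what an analogue of Theorem \ref{theorem:Kleitman} can say.

\begin{example}\label{example:order}
Let $r$ be even. A product of $d$ sums, each of $r$ separate variables, vanishes with probability at least $cr^{-1/2}$. For disjoint $d$-sets $I_1,\dots,I_r$ with $r=2^d$, the polynomial $\sum_j\prod_{i\in I_j}(1+x_i)$ vanishes with probability at least $1/4$. So the best possible bound is $C_dr^{-1/2}$, with $C_d$ exponential in $d$.
\end{example}

\begin{example}\label{example:infty}
In $\ell_\infty^r$, the polynomial $(x_{I_1},\dots,x_{I_r})$ always has norm $1$. So nothing can be said about sets of diameter $2$. The quadratic form $(x_1+\dots+x_r)(y_1,\dots,y_r)$, with $r$ even, vanishes with probability of order $r^{-1/2}$. No $\phi\in X_1^*$ is bounded away from zero on more than $O(1)$ coefficients of disjoint monomials of this form. So one cannot reduce to the scalar theorem by choosing a functional.
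\end{example}

Our first theorem matches these examples.

\begin{theorem}[Kleitman's theorem in every degree]\label{theorem:forward}
Let the $x_i$ be Bernoulli, and let $0<\ep<1$. Assume that $\|a_{I_j}\|\ge\beta$ for pairwise disjoint $d$-sets $I_1,\dots,I_r$. Then for every $E\subset X$ of diameter at most $2(1-\ep)\beta$,
$$\P\big(F(\Bx)\in E\big)\le\frac{16\,d\,2^d}{\sqrt{\ep r}}.$$
\end{theorem}

The inverse theorem controls sums of squares of coefficients as well as single coefficients. It has no loss depending on $n$ or on $X$.

\begin{theorem}[Inverse theorem in normed spaces]\label{theorem:inverse}
Assume Condition \ref{condition:spread}, and let $\rho:=\rho_\beta(F)>0$. There is a set $B\subset[n]$ with $|B|\le C\rho^{-2}$ such that for every $\phi\in X_1^*$ and every $J\subset[n]\setminus B$ with $|J|\le d$,
\begin{equation}\label{eqn:inverse}
\Big(\sum_{J\subset I\subset[n]\setminus B,\ |I|=d}\phi(a_I)^2\Big)^{1/2}\le C\beta\rho^{-(d-|J|)}.
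\end{equation}
Here $C$ depends only on $d,c_1,c_2$.
\end{theorem}

Consider the quadratic forms $\sum a_{ij}x_ix_j+\sum b_ix_i$ of \cite{Ng}, with $a_{ij}=a_{ji}$. Delete the diagonal and $O(\rho^{-2})$ rows and columns. The theorem says that the remaining entries have norm $O(\beta)$. After applying any $\phi\in X_1^*$, the rows have length $O(\beta/\rho)$ and the matrix has Frobenius norm $O(\beta/\rho^2)$. In general, the case $J=\emptyset$ is a discrete counterpart of the Carbery-Wright inequality \cite{CW}.

\begin{example}\label{example:inverse}
Let $M$ be a large constant, let $n$ be an even integer close to $M\rho^{-2}$, and let $F=\beta M^{-d/2}(x_1+\dots+x_n)^d$ with Bernoulli variables. Then $\rho_\beta(F)$ has order $\rho$. If $|B|\le n/2$, the left side of \eqref{eqn:inverse} has order $\beta\rho^{-(d-|J|)}$ for $\phi=1$. If we multiply $F$ by a sufficiently large number, $\rho_\beta(F)$ still has order $\rho$, but $B$ must contain all but $d-1$ indices. So every exponent in Theorem \ref{theorem:inverse} is optimal.
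\end{example}

For Bernoulli variables we can also control the terms of lower degree. The structure found depends only on the event, and not on the polynomial.

\begin{theorem}[Remez inequality on the cube]\label{theorem:Remez}
Let $S\subset\{-1,1\}^n$ have density $\rho>0$. There is a subcube $Q$, obtained by fixing $O_d(\rho^{-2})$ coordinates, in which $S$ has density at least $\rho$, and such that every real polynomial $f$ of degree at most $d$ satisfies
$$(\Var_Q f)^{1/2}\le O_d(\rho^{-d^2})\max_S|f|.$$
\end{theorem}

The number of fixed coordinates is optimal, as the set $\{x_1+\dots+x_m=0\}$ shows.

These results rest on one inequality. We say that $T$ is \emph{$(d,\ep)$-separated} from $S$ if for every $y\in T$ there is a real polynomial $f$ of degree at most $d$ with
$$|f(y)|\ge1\qquad\text{and}\qquad |f|\le1-\ep\ \text{ on } S.$$
The polynomial may depend on $y$. For subsets of a cube, $e(S,T)$ is the number of edges joining $S$ to $T$.

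\begin{theorem}[Edge inequality]\label{theorem:edge}
Let $S,T\subset\{-1,1\}^r$ and $0<\ep<1$. If $T$ is $(d,\ep)$-separated from $S$, then
$$e(S,T)\le16\,d\sqrt{r/\ep}\cdot2^r.$$
\end{theorem}

The number of polynomials used does not enter. By contrast, applying \cite{OAI} to a sum of powers costs the logarithm of this number, which can be of order $r$. The gap $\ep$ is essential. For even $r\ge4$, the forms $x\cdot y/r$ show that the odd vertices are $(1,2/r)$-separated from the even ones. In this case the theorem is sharp up to a constant.

The proof counts the dimension of a space of polynomials of degree about $r/2$, an idea that goes back to Smolensky \cite{S}. As we understand it, \cite{OAI} also works with the filtration by degree under a weight. Comparing a pointwise bound for a reproducing kernel with a dimension count is a familiar device in pluripotential theory (see \cite{Be}). The new point is to take the maximum of all the polynomials as the weight, and to use at each vertex only the polynomial that attains it. The proof does not use the results of \cite{G,KS,OAI}, so it also gives a short proof of the optimal scalar bound.

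Three questions are left open. Theorem \ref{theorem:inverse} has no content when $\rho$ is much smaller than $n^{-1/2}$, and we do not describe the additive structure that \cite{Ng} studies in that range. We do not know whether the constant in Theorem \ref{theorem:forward} stays bounded as $\ep\to0$, as it does for $d=1$. We also do not know whether $d^2$ can be replaced by $d$ in Theorem \ref{theorem:Remez}.

\section{A dimension counting argument and the edge inequality}

This section involves no probability. Let $\Omega=\{-1,1\}^r$, and give $\R^\Omega$ the norm $|u|^2=\sum_xu(x)^2$. We write $y\sim x$ if $y$ is a neighbor of $x$.

For a subspace $U\subset\R^\Omega$, let
$$\lambda_U(x):=\max\{u(x)^2: u\in U,\ |u|\le1\}.$$
If $u_1,\dots,u_m$ is an orthonormal basis of $U$, then $\lambda_U(x)=\sum_iu_i(x)^2$. Therefore
\begin{equation}\label{eqn:dimension}
\sum_{x\in\Omega}\lambda_U(x)=\dim U.
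\end{equation}

Let $V_k$ be the space of polynomial functions of degree at most $k$ on $\Omega$, with $V_k=\{0\}$ for $k<0$. Put $b_k=2^{-r}\dim V_k=2^{-r}\sum_{0\le i\le k}\binom ri$.

\begin{lemma}\label{lemma:weight}
Let $h:\Omega\to(0,\infty)$ and $D\ge1$. Assume that for each $x\in\Omega$ there is $f_x\in V_D$ with $|f_x|\le h$ on $\Omega$ and $|f_x(x)|=h(x)$. Then
$$\Sigma:=\sum_{x\in\Omega}\sum_{y\sim x}\Big(1-\frac{f_x(y)^2}{h(y)^2}\Big)\le4\sqrt2\,D\sqrt r\,2^r.$$
\end{lemma}

\begin{proof}
Set $\ell=\lfloor(r-1)/2\rfloor$ and $k=\ell-D$.

{\bf The unweighted kernel.} The orthogonal projection onto $V_\ell$ has matrix
$$K(x,y)=2^{-r}\sum_{|I|\le\ell}x_Iy_I.$$
Hence $\sum_yK(x,y)^2=K(x,x)=b_\ell$. If $y\sim x$, then
$$K(x,y)=2^{-r}\sum_{i=0}^{\ell}\Big[\binom{r-1}{i}-\binom{r-1}{i-1}\Big]=2^{-r}\binom{r-1}{\ell}=:\gamma.$$
The standard bound $\binom{m}{\lfloor m/2\rfloor}\ge2^m/\sqrt{2(m+1)}$ gives $\gamma\ge1/(2\sqrt{2r})$. By Pascal's rule, $2^{-r}\binom ri\le2\gamma$ for all $i$, so
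\begin{equation}\label{eqn:increment}
b_\ell-b_k\le2D\gamma.
\end{equation}

{\bf A pointwise bound.} Let $U=\{hq:q\in V_k\}$. Since $h>0$, we have $\dim U=2^rb_k$. Fix $x\in\Omega$ and $q\in V_k$. Then $f_xq\in V_\ell$, so
$$|h(x)q(x)|=|f_x(x)q(x)|=\Big|\sum_yK(x,y)\frac{f_x(y)}{h(y)}\cdot h(y)q(y)\Big|.$$
Apply the Cauchy-Schwarz inequality, and use $|f_x|\le h$ at the vertices not adjacent to $x$. This gives
$$\lambda_U(x)\le\sum_yK(x,y)^2\frac{f_x(y)^2}{h(y)^2}\le b_\ell-\gamma^2\sum_{y\sim x}\Big(1-\frac{f_x(y)^2}{h(y)^2}\Big).$$

{\bf Counting dimensions.} Summing over $x$ and using \eqref{eqn:dimension}, we obtain $2^rb_k\le2^rb_\ell-\gamma^2\Sigma$. By \eqref{eqn:increment}, $\Sigma\le2D2^r/\gamma\le4\sqrt2D\sqrt r\,2^r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:edge}]
Let $t=\lceil\ep^{-1/2}\rceil\le2\ep^{-1/2}$, and let $\tau_t$ be the Chebyshev polynomial of degree $t$. It satisfies $|\tau_t|\le1$ on $[-1,1]$, and $|\tau_t(s)|\ge1+t^2(|s|-1)$ for $|s|\ge1$.

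For $y\in T$, take a polynomial $f$ that separates $y$ from $S$, and put $g_y=\tau_t(f/(1-\ep))$. Then $g_y\in V_{dt}$, we have $|g_y|\le1$ on $S$, and $|g_y(y)|\ge1+t^2\ep\ge2$. Define
$$h=\max\big(1,\max_{y\in T}|g_y|\big).$$
Lemma \ref{lemma:weight} applies with $D=dt$, where $f_x$ is whichever of $1$ and the $g_y$ attains the maximum at $x$. For $x\in S$ we take $f_x=1$.

All terms of $\Sigma$ are non-negative, and each edge from $S$ to $T$ contributes at least $3/4$. Thus
$$e(S,T)\le\frac43\cdot4\sqrt2\cdot\frac{2d}{\sqrt\ep}\sqrt r\,2^r\le16\,d\sqrt{r/\ep}\cdot2^r.\qedhere$$
\end{proof}

\section{A resampling lemma and the forward problem}

We now transfer Theorem \ref{theorem:edge} to arbitrary independent variables. The reduction is the one used for noise sensitivity by Peres \cite{P} and in \cite{DRST}. The use of sensitivity bounds in the polynomial Littlewood-Offord problem appears in \cite{MNV}.

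For $U\subset[n]$, let $\Bx^U$ be obtained from $\Bx$ by replacing the coordinates in $U$ with independent copies.

\begin{lemma}[Resampling lemma]\label{lemma:resampling}
Let $S,T\subset\R^n$ be Borel sets, with $T$ being $(d,\ep)$-separated from $S$. If $U_1,\dots,U_r\subset[n]$ are pairwise disjoint, then
$$\sum_{j=1}^r\P\big(\Bx\in S,\ \Bx^{U_j}\in T\big)\le16\,d\sqrt{r/\ep}.$$
\end{lemma}

\begin{proof}
Let $\Bx^+,\Bx^-$ be independent copies of $\Bx$. For $\sigma\in\{-1,1\}^r$, let $\Bx(\sigma)$ agree with $\Bx^{\sigma_j}$ on each $U_j$, and with $\Bx^+$ elsewhere. If $\sigma,\sigma'$ differ only in coordinate $j$, then $(\Bx(\sigma),\Bx(\sigma'))$ has the law of $(\Bx,\Bx^{U_j})$. So the sum in the lemma equals $2^{-r}\E\,e(S',T')$, where $S',T'$ are the preimages of $S,T$ under $\sigma\mapsto\Bx(\sigma)$.

For fixed $\Bx^\pm$ this map is affine. Hence $T'$ is $(d,\ep)$-separated from $S'$, and Theorem \ref{theorem:edge} applies.
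\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:forward}]
Let $S=\{x\in\{-1,1\}^n:F(x)\in E\}$. By the Hahn-Banach theorem there are $\phi_j\in X_1^*$ with $\phi_j(a_{I_j})\ge\beta$. The set $\phi_j(E)$ lies in an interval of length $2(1-\ep)\beta$, with midpoint $m_j$ say. Put
$$f_j=(\phi_j(F)-m_j)/\beta,\qquad T=\bigcup_j\{|f_j|\ge1\}.$$
Then $|f_j|\le1-\ep$ on $S$, so $T$ is $(d,\ep)$-separated from $S$.

Fix the coordinates outside $I_j$. Since $\deg f_j\le d$, the average of $x_{I_j}f_j$ over the other $d$ signs is $\phi_j(a_{I_j})/\beta\ge1$. So at least one of their $2^d$ values gives a point of $T$, and
$$\P(\Bx\in S,\ \Bx^{I_j}\in T)\ge2^{-d}\,\P(\Bx\in S).$$
Lemma \ref{lemma:resampling} now gives $r2^{-d}\P(\Bx\in S)\le16d\sqrt{r/\ep}$.
\end{proof}

Because the norm is arbitrary, the theorem has a dual form, which can be viewed as a Sperner theorem of degree $d$.

\begin{corollary}
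Let $I_1,\dots,I_r\subset[n]$ be disjoint $d$-sets, and let $S\subset\{-1,1\}^n$ have density greater than $16d2^d/\sqrt{\ep r}$. Then there are an index $j$ and probability measures $\mu,\nu$ on $S$ such that $\E_\mu x_{I_j}-\E_\nu x_{I_j}=2(1-\ep)$, while $\E_\mu x_J=\E_\nu x_J$ for all other $J$ with $|J|\le d$.
\end{corollary}

\begin{proof}
The vectors $(\E_\mu x_J-\E_\nu x_J)_{|J|\le d}$ form a compact convex set containing $0$. Suppose that for each $j$ the required vector is outside this set. A separating functional is a multilinear polynomial $f_j$ of degree at most $d$. We can scale it to have coefficient $1$ at $x_{I_j}$ and $\max_Sf_j-\min_Sf_j<2(1-\ep)$. Then $F=(f_1,\dots,f_r)$, with values in $\ell_\infty^r$, and $E=F(S)$ contradict Theorem \ref{theorem:forward}.
\end{proof}

\section{Proof of Theorem \ref{theorem:inverse}}

Bonami's inequality \cite[Chapter 9]{OD} states that $\E g^4\le9^d(\E g^2)^2$ for a real polynomial $g$ of degree at most $d$ in Bernoulli variables. With the Paley-Zygmund inequality it gives
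\begin{equation}\label{eqn:PZ}
\P\Big(|g|\ge\tfrac12(\E g^2)^{1/2}\Big)\ge\tfrac12\,9^{-d}.
\end{equation}
We need a version of this for general variables.

\begin{lemma}\label{lemma:exit}
Assume Condition \ref{condition:spread}. There are $\kappa,p>0$, depending only on $d,c_1,c_2$, with the following property. If $g$ is a real polynomial of degree at most $d$, with coefficient $g_I$ at $x_I$, and $G=\sum_{|I|=d}g_I^2$, then $\P(|g(\Bx)|\ge\kappa\sqrt G)\ge p$.
\end{lemma}

\begin{proof}
We may assume $G>0$. Realize $x_i$ as $(x_i^++x_i^-)/2+\sigma_i\delta_i$, where $x_i^\pm$ are independent copies of $x_i$, $\delta_i=(x_i^+-x_i^-)/2$, and the $\sigma_i$ are Bernoulli. Given $\Bx^\pm$, the function $g$ has degree at most $d$ in $\sigma$. For $|I|=d$, its coefficient at $\sigma_I$ is $g_I\prod_{i\in I}\delta_i$. Hence $\E_\sigma g^2\ge(c_1/2)^{2d}Y$, where $Y$ is the sum of $g_I^2$ over the $d$-sets $I$ with $|\delta_i|\ge c_1/2$ for all $i\in I$.

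Since $0\le Y\le G$ and $\E Y\ge c_2^dG$, we have $\P(Y\ge c_2^dG/2)\ge c_2^d/2$. By \eqref{eqn:PZ}, we can take $\kappa=\frac12(c_1/2)^d(c_2^d/2)^{1/2}$ and $p=(c_2/9)^d/4$.
\end{proof}

The other ingredient is combinatorial. For a non-negative function $\mu$ on the $k$-subsets of a finite set $W$, and for $J\subset U\subset W$, write
$$\mu(J,U):=\sum_{J\subset I\subset U,\ |I|=k}\mu(I).$$

\begin{lemma}[Packing lemma]\label{lemma:packing}
Let $k\ge1$, $K>0$ and $N\ge1$, and let $\mathcal M$ be any family of such functions. Call $U\subset W$ \emph{large} if $\mu(\emptyset,U)\ge K$ for some $\mu\in\mathcal M$. Assume that every collection of pairwise disjoint large sets has at most $N$ members. Then there is $B\subset W$ with $|B|\le3kN$ such that
$$\mu(J,W\setminus B)\le2^{k(k+4)}K(3N)^{k-|J|}$$
for all $\mu\in\mathcal M$ and all $J\subset W\setminus B$ with $|J|\le k$.
\end{lemma}

Its proof is in Appendix \ref{appendix:packing}.

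We turn to Theorem \ref{theorem:inverse}. By scaling we may assume $\beta=1$. Choose $a\in X$ so that $S=\{\|F-a\|\le1\}$ has probability at least $\rho/2$, and let $T=\{\|F-a\|\ge2\}$. The polynomials $\phi(F-a)/2$, with $\phi\in X_1^*$, show that $T$ is $(d,1/2)$-separated from $S$.

Take $W=[n]$, $k=d$ and $K=4/\kappa^2$. Let $\mathcal M$ consist of the functions $I\mapsto\phi(a_I)^2$ with $\phi\in X_1^*$.

Suppose that $U$ is large, with witness $\phi$. Fixing the coordinates outside $U$ does not change the coefficient of $x_I$ in $\phi(F-a)$ for $d$-sets $I\subset U$. By Lemma \ref{lemma:exit}, it follows that $\P(\Bx^U\in T\mid\Bx)\ge p$.

If there are $s$ pairwise disjoint large sets, Lemma \ref{lemma:resampling} therefore gives $sp\rho/2\le16d\sqrt{2s}$. That is,
$$s\le N:=2048\,d^2p^{-2}\rho^{-2}.$$
Lemma \ref{lemma:packing} now provides a set $B$ of size $O(\rho^{-2})$, and its conclusion is the square of \eqref{eqn:inverse}. This proves the theorem.

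\section{Proof of Theorem \ref{theorem:Remez}}

Let $\mathcal F$ be the set of real polynomials of degree at most $d$ with $|f|\le1$ on $S$. For a function on a subcube, let $\hat f(I)$ be its multilinear coefficients in the free variables, let $f^{\ge j}$ be its part of degree at least $j$, and let $\|f\|_2$ be its $L^2$ norm for the uniform measure.

For $j=d+1,d,\dots,1$ we construct a subcube $Q_j$ of codimension $O_d(\rho^{-2})$, in which $S$ has density at least $\rho$, such that
\begin{equation}\label{eqn:induction}
\|(f|_{Q_j})^{\ge j}\|_2\le A_j\qquad\text{for all } f\in\mathcal F.
\end{equation}
Here $A_{d+1}=0$ and $A_j=O_d(\rho^{-d(d+1-j)})$ for $j\le d$. By homogeneity, the case $j=1$ is the theorem.

We start with $Q_{d+1}=\{-1,1\}^n$. Suppose that $Q_{j+1}$ has been found. We work on this subcube, and write $A=A_{j+1}$ and $W$ for its set of free coordinates.

{\bf Counting large sets.} Take $k=j$ and $K=(4+A\sqrt{2/\rho})^2$. Let $\mathcal M$ consist of the functions $I\mapsto\hat f(I)^2$ with $f\in\mathcal F$.

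Let $U$ be large, with witness $f$, and put $g=f^{\ge j+1}$. For an assignment $\By$ of the coordinates in $W\setminus U$, denote the restrictions to the variables in $U$ by $f_\By$ and $g_\By$. Since $\E\|g_\By\|_2^2\le A^2$, we have $\|g_\By\|_2\le A\sqrt{2/\rho}$ except with probability at most $\rho/2$.

The polynomial $f-g$ has degree at most $j$. Its coefficients at $j$-subsets of $U$ therefore survive the restriction, and $\|f_\By-g_\By\|_2\ge\sqrt K$. So $\|f_\By\|_2\ge4$ outside the exceptional event. By \eqref{eqn:PZ},
$$\P\big(\Bx\in S,\ |f(\Bx^U)|\ge2\big)\ge\rho\,9^{-d}/4.$$

Given $s$ disjoint large sets, let $T$ be the set where one of their witnesses has absolute value at least $2$. It is $(d,1/2)$-separated from $S$. Lemma \ref{lemma:resampling} gives $s\rho9^{-d}/4\le16d\sqrt{2s}$, so $s=O_d(\rho^{-2})$.

By Lemma \ref{lemma:packing} with $J=\emptyset$, there is $B\subset W$ of size $O_d(\rho^{-2})$ such that
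\begin{equation}\label{eqn:level}
\sum_{I\subset W\setminus B,\ |I|=j}\hat f(I)^2=O_d(K\rho^{-2j})\qquad\text{for all } f\in\mathcal F.
\end{equation}

{\bf Fixing the exceptional coordinates.} By averaging, we can fix the coordinates in $B$ so that $S$ has density at least $\rho$ in the resulting subcube $Q_j$.

Let $f\in\mathcal F$ and $g=f^{\ge j+1}$. The part of $f|_{Q_j}$ of degree at least $j$ consists of the terms in \eqref{eqn:level} and of $(g|_{Q_j})^{\ge j}$. Each coefficient of $g|_{Q_j}$ is a signed sum of at most $(|B|+1)^d$ coefficients of $g$, and each coefficient of $g$ is used once. Hence $\|g|_{Q_j}\|_2\le(|B|+1)^{d/2}A$. We can thus take
$$A_j=O_d\big((1+A\rho^{-1/2})\rho^{-j}+A\rho^{-d}\big).$$
This is $O_d(\rho^{-d})$ for $j=d$, and $O_d((1+A)\rho^{-d})$ for $j<d$. So \eqref{eqn:induction} holds with the stated bound, and the induction is complete.

\appendix

\section{Proof of Lemma \ref{lemma:packing}}\label{appendix:packing}

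Put $r=\lfloor2N\rfloor+1$, so that $2N<r\le3N$. Let $L=2^{k+4}$ and $K_i=L^{k-i}K$. We call $J\subset U$ \emph{heavy in $U$} if $|J|\le k$ and
$$\mu(J,U)\ge K_{|J|}\,r^{k-|J|}\qquad\text{for some }\mu\in\mathcal M.$$

Start with $W_1=W$. If some set is heavy in $W_t$, choose such a set $J_t$ that is maximal under inclusion, with witness $\mu_t$, and put $W_{t+1}=W_t\setminus J_t$. We allow $J_t=\emptyset$. If for some $t\le r$ no set is heavy in $W_t$, then $B=W\setminus W_t$ satisfies the lemma.

Suppose instead that $J_1,\dots,J_r$ are all defined, and let $W^*=W_{r+1}$. Place each element of $W^*$ independently and uniformly in one of $r$ parts $R_1,\dots,R_r$. The sets $J_t\cup R_t$ are pairwise disjoint. We show that each of them is large with probability at least $1/2$. Some outcome then has at least $r/2>N$ disjoint large sets, which is a contradiction.

Fix $t$, and write $j=|J_t|$ and $e=k-j$. If $e=0$, then $J_t$ is already large. So assume $e\ge1$. By maximality,
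\begin{equation}\label{eqn:maximal}
\mu_t(J_t\cup G,W_t)\le K_{j+1}r^{e-|G|}\qquad\text{for } G\subset W_t\setminus J_t,\ 1\le|G|\le e.
\end{equation}

For an $e$-subset $H$ of $W^*$, let $\nu(H)=\mu_t(J_t\cup H)$, and put $M=\sum_H\nu(H)$. At most $kr$ elements of $W_t$ lie outside $J_t\cup W^*$. Applying \eqref{eqn:maximal} to each of them, we get
$$M\ge K_jr^e-kr\cdot K_{j+1}r^{e-1}\ge K_jr^e/2.$$

Let $Y=\sum_{H\subset R_t}\nu(H)$, so that $\E Y=Mr^{-e}\ge K_j/2$. Disjoint sets $H,H'$ contribute nothing to the variance of $Y$. Hence, by \eqref{eqn:maximal},
\begin{align*}
\Var\,Y&\le\sum_{H\cap H'\ne\emptyset}\nu(H)\nu(H')\,r^{|H\cap H'|-2e}\\
&\le r^{-2e}\sum_H\nu(H)\sum_{\emptyset\ne G\subset H}r^{|G|}\mu_t(J_t\cup G,W_t)\le2^kK_{j+1}\,\E Y.
\end{align*}
Chebyshev's inequality gives
$$\P(Y<\E Y/2)\le2^{k+2}K_{j+1}/\E Y\le2^{k+3}/L=1/2.$$
On the complementary event, $\mu_t(\emptyset,J_t\cup R_t)\ge Y\ge K_j/4\ge K$. So $J_t\cup R_t$ is large with probability at least $1/2$, as claimed.

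\end{document}
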